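\documentclass[12pt,fleqn]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vsp}{\vspace{3mm}}

\begin{document}

\begin{center}
{\bf On stable and unstable solitary waves of the generalized
convection-reaction-diffusion equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} The hyperbolic convection-reaction-diffusion equation is shown to support, for an open set of coefficients, a solitary wave that is nonlinearly stable up to translation. The wave contains one shock, and for a model with polynomial coefficients it is given explicitly. Smooth nondegenerate solitary waves are shown to be spectrally unstable for all coefficients. The known stability condition for kinks is extended to nonconstant convection and diffusion, and an unstable monotonic kink joining two stable states is constructed.

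\vsp

{\bf Keywords:} {\it hyperbolic transport equation, solitary waves, kinks, shock waves, sonic points, nonlinear stability}

\section{Introduction}

We consider traveling wave (TW) solutions of the equation
\be\label{GBE}
\tau u_{tt}+u_t+g(u)u_x=\left(\kappa(u)u_x\right)_x+f(u).
\ee
Here $\tau>0$, the functions $f,g,\kappa$ are smooth, and $\kappa>0$ on the closure of the range of the wave. Equations of this type describe transport with a finite relaxation time \cite{JP}. Their kinks, solitons and compactons are studied in \cite{VM10,VM11}.

For $\tau=0$, Sturm--Liouville theory shows that monotonic kinks between stable states are stable and solitary waves are unstable \cite{KP,AP}. Vladimirov and M\c{a}czka \cite{VM} carried this over to $\tau>0$ for {\it constant} $g$ and $\kappa$, assuming $\kappa-\tau sg>0$ for a kink of velocity $s$. For nonconstant $g$ and $\kappa$ their simulations suggested that localized waves remain unstable.

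Other rigorous results for $\tau>0$ concern bistable fronts without convection and with constant diffusivity \cite{GJ,LMPS1,LMPS2}, and small periodic waves of a related system \cite{AMP}. For discontinuous waves of hyperbolic balance laws, nonlinear stability has been obtained for fronts without sonic points \cite{YZ,FR,Rel}. Waves of first-order scalar laws, sonic points included, are classified in \cite{DR}. By the jump criterion of that paper, a solitary wave of such a law that rises monotonically to a shock is unstable.

Our main result is that (\ref{GBE}) nevertheless has stable solitary waves. For example, the equation
\be\label{Ex}
\tfrac18u_{tt}+u_t+10\,u\,u_x=\left(\left(\tfrac18+3u^2\right)u_x\right)_x-u\,(9u^2-10u+2),
\ee
which has Burgers convection and a bistable cubic source, has the weak solution
\be\label{pulse}
u=e^{x-3t}\quad\mbox{for } x<3t,\qquad u=0\quad\mbox{for } x>3t.
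\ee
We prove that slightly perturbed solutions converge exponentially to a translate of (\ref{pulse}), and that the same occurs for all nearby equations. We know of no earlier example of a stable solitary wave of (\ref{GBE}). We also prove that smooth nondegenerate solitary waves are unstable for all $f,g,\kappa$, as was expected in \cite{VM}.

The paper is organized as follows. Section 2 describes the waves and the notions of stability. Section 3 recalls the conditions on the asymptotic states. Section 4 treats smooth kinks and solitons. In section 5 a criterion of nonlinear stability is proved for solitary waves with a shock. In section 6 it is verified for (\ref{pulse}) and its perturbations.

\section{The TW solutions, and the statement of the problem}

Let $u=U(z)$, $z=x-st$. Changing the signs of $x$ and $g$ if necessary, we take $s\ge0$. A prime denotes $d/dz$ and a dot denotes $d/du$. Put
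\[
c(u)=\sqrt{\kappa(u)/\tau},\qquad \mu(u)=\kappa(u)-\tau s^2 .
\]
The profile satisfies
\be\label{ODE}
\mu(U)\,U''+\dot\kappa(U)\,U'^2+\left(s-g(U)\right)U'+f(U)=0 .
\ee
On the singular lines $\mu(U)=0$ of the phase plane, the characteristic velocity $c$ equals $s$. The corresponding points of the profile are called sonic.

\vsp

{\bf Definition 1.} {\it A nondegenerate smooth wave is a nonconstant smooth solution of (\ref{ODE}) such that $(U,U')\to(U_\pm,0)$ as $z\to\pm\infty$, $\dot f(U_\pm)\ne0$, $\mu(U_\pm)\neq0$, and all zeros of $\mu(U(z))$ are simple. It is soliton-like if $U_+=U_-$, and kink-like otherwise.}

\vsp

A small perturbation $e^{\lambda t}v(z)$ obeys
\be\label{L}
L(\lambda)v:=(\mu v)''+\left((s-g+2\tau s\lambda)\,v\right)'+(\dot f-\lambda-\tau\lambda^2)\,v=0,
\ee
with the coefficients evaluated at $U(z)$. By translation invariance, $L(0)U'=0$.

\vsp

{\bf Definition 2.} {\it A smooth wave is spectrally unstable if, for some $\lambda$ with $\re\lambda>0$, there are nonzero $v_n\in H^2(\mathbb R)$ with $\|L(\lambda)v_n\|_{L^2}/\|v_n\|_{H^1}\to0$. It is spectrally stable if $L(\lambda):H^2\to L^2$ is invertible whenever $\re\lambda\ge0$, $\lambda\ne0$.}

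\vsp

In the unstable case, $(v_n,\lambda v_n)$ are approximate eigenvectors of the generator of the linearized flow in $H^1\times L^2$. The norm of this flow is then at least $e^{t\re\lambda}$.

Next consider weak solutions that are $C^2$ up to a curve $x=\xi(t)$ from both sides. Let $u_-$ and $u_+$ be the left and right traces, $[u]=u_--u_+$, and $\sigma=d\xi/dt$. Put $K=\int_0^u\kappa$ and $G=\int_0^ug$. Writing (\ref{GBE}) as $\tau u_{tt}+u_t+G_x=K_{xx}+f$ and collecting the coefficients of $\delta'(x-\xi)$ and $\delta(x-\xi)$, we get
\be\label{RH}
\tau\sigma^2[u]=[K],\qquad
\tau\frac{d}{dt}\left(\sigma[u]\right)+\tau\sigma[u_t]+[\kappa u_x]=[G]-\sigma[u].
\ee

{\bf Definition 3.} {\it Let $s>0$ and $0<u_*<u_1$, with $c<s$ on $[0,u_*)$ and $c>s$ on $(u_*,u_1]$. Let $W$ be a $C^1$ solution, on a neighborhood of $[0,u_1]$, of
\be\label{W}
W\frac{d}{du}(\mu W)+(s-g)W+f=0,
\ee
such that $W(0)=0$, $\dot W(0)>0$, $W>0$ on $(0,u_1]$, and
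\be\label{RH0}
K(u_1)=\tau s^2u_1,\qquad \mu(u_1)W(u_1)=G(u_1)-su_1 .
\ee
The corresponding shock solitary wave is defined by $U'=W(U)$ for $z<0$, $U(0-)=u_1$, and $U=0$ for $z>0$.}

\vsp

Relations (\ref{W}) and (\ref{RH0}) are (\ref{ODE}) and (\ref{RH}) for this profile, so it is a weak solution. It decays exponentially at $-\infty$ and has one sonic point. Its jump satisfies the Lax inequalities $c(0)<s<c(u_1)$.

We call Cauchy data {\it admissible} if they have the following two properties. On each side of $\xi(0)$, up to this point, $u(0,\cdot)\in C^2$ and $u_t(0,\cdot)\in C^1$, and these functions and derivatives are bounded. The usual compatibility conditions hold: the second relation in (\ref{RH}) and its time derivative are satisfied at $t=0$, with $\sigma>0$ given by the first relation. Compatibility is automatic for perturbations that vanish near the shock. We measure the deviation from the wave by
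\[
E(t)=\sup_{x\ne\xi(t)}\left(|u-U|+|u_x-U'|+|u_t+sU'|\right),\qquad U=U(x-\xi(t)).
\]

{\bf Definition 4.} {\it A shock solitary wave is nonlinearly stable if there are $\eps_0,\eta,C>0$ such that admissible data with $E(0)\le\eps_0$ generate a global solution with a single Lax shock, and
\[
E(t)+|\xi(t)-st-\xi_\infty|\le C\,E(0)\,e^{-\eta t},\qquad t\ge0,
\]
for some constant $\xi_\infty$.}

\vsp

The perturbations are not required to decay at infinity.

\section{The asymptotic stationary solutions}

At a constant state, $v=e^{ikz}$ solves (\ref{L}) if
\be\label{disp}
\tau\Lambda^2+\Lambda+\kappa k^2+igk-\dot f=0,\qquad \Lambda=\lambda-isk .
\ee
As in \cite{VM}, this leads to the conditions
\be\label{ends}
\dot f(U_\pm)<0,\qquad \tau g^2(U_\pm)\le\kappa(U_\pm).
\ee
If $\dot f>0$, there is a positive root at $k=0$. For large $k$ the roots are $\Lambda=\mp ick-(1\mp g/c)/(2\tau)+o(1)$, and one of them has positive real part if $\tau g^2>\kappa$. In either case, cutting off $e^{ikz}$ on long and distant intervals gives the sequence required in Definition 2.

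Suppose that (\ref{ends}) holds. An imaginary root of (\ref{disp}) would be $\Lambda=-igk$ with $(\kappa-\tau g^2)k^2=\dot f$, which is impossible. Both roots have negative real parts at $k=0$, and hence for all real $k$.

If also $\mu(U_\pm)>0$, the two spatial exponents of each limiting equation (\ref{L}) have opposite signs at $\lambda=0$. By the preceding paragraph, they cannot reach the imaginary axis while $\re\lambda\ge0$. We have obtained the following.

\vsp

{\bf Statement 1.} {\it If (\ref{ends}) fails, a nondegenerate smooth wave is spectrally unstable. If (\ref{ends}) holds and $\mu(U_\pm)>0$, then for $\re\lambda\ge0$ the spatial exponents at each end satisfy $\re\rho_1<0<\re\rho_2$.}

\section{The spectrum of smooth kinks and solitons}

Assume first that (\ref{ends}) holds and that $\mu>0$ on the closure of the range of $U$. The end states are then saddles, so $U$ approaches them exponentially. By Statement 1, $L(\lambda)$ is Fredholm of index zero for $\re\lambda\ge0$ \cite{KP}. It is therefore enough to study its kernel.

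We use a Liouville transformation depending on $\lambda$, as in \cite{VM,LMPS2,SYZ,SZ}:
\[
w=\mu v\exp\left(\frac12\int_0^z\phi\,dz\right),\qquad \phi=\frac{s-g+2\tau s\lambda}{\mu}.
\]
It turns (\ref{L}) into $H_\lambda w:=-w''+V_\lambda w=0$, where
\[
V_\lambda=\frac{\phi^2}4-\frac{\phi'}2+\frac{\lambda+\tau\lambda^2-\dot f}{\mu}
=V_0+\frac{\lambda D+\lambda^2\tau\kappa}{\mu^2},
\]
\be\label{D}
D=\kappa(U)-\tau s\,g(U)+\tau s\,\dot\kappa(U)\,U' .
\ee
The exponents $\rho_1,\rho_2$ become $\pm(\rho_1-\rho_2)/2$, so decaying solutions correspond to decaying solutions. In particular, the transform $w_0$ of $U'$ belongs to the kernel of $H_0$.

For real $\lambda\ge0$ the operator $H_\lambda$ is self-adjoint. Its essential spectrum is positive, since $V_\lambda(\pm\infty)>0$. The bottom $e(\lambda)$ of its spectrum is continuous and tends to $+\infty$ with $\lambda$. Thus, if $e$ is negative somewhere, it vanishes at some $\lambda>0$, and $L(\lambda)$ has a kernel.

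If $U'$ changes sign, then $w_0$ is not the ground state, and $e(0)<0$. If $U$ is monotonic, then $e(0)=0$ is a simple isolated eigenvalue. Its derivative at $\lambda=0$ is $J/\|w_0\|^2_{L^2}$, where
\[
J=\int_{\mathbb R}D\,U'^2\exp\left(\int_0^z\frac{s-g}{\mu}\right)dz .
\]
So $J<0$ also implies instability.

Finally, let $U$ be monotonic and $D\ge0$. Any $w\ne0$ in the kernel of $H_\lambda$ satisfies
\[
\lambda^2\int\frac{\tau\kappa}{\mu^2}|w|^2dz+\lambda\int\frac{D}{\mu^2}|w|^2dz+\langle H_0w,w\rangle=0 .
\]
The first coefficient is positive and the last is nonnegative. The middle one is positive, because (\ref{ends}) and $\mu>0$ give $D(\pm\infty)>0$. Hence $\lambda=0$ or $\re\lambda<0$. This proves the next statement.

\vsp

{\bf Statement 2.} {\it Let $U$ be a nondegenerate smooth wave satisfying (\ref{ends}), with $\mu>0$ on the closure of its range. If $U$ is monotonic and $D\ge0$, it is spectrally stable. If $U$ is not monotonic, or if $J<0$, it is spectrally unstable.}

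\vsp

For constant $\kappa$, the inequality $D>0$ holds whenever $\tau g^2\le\kappa$ along the profile. For constant $g$ and $\kappa$, the extra condition $\kappa-\tau sg>0$ of \cite{VM} is therefore automatic.

In general an extra condition is needed. Take $\tau=1$, $s=14$, $\kappa=197$, and
\[
g=14+u(1-u),\qquad f=-u(1-u)(1-3u+u^2).
\]
Then $\mu=1$, the monotonic kink $U=(1+e^{-z})^{-1}$ solves (\ref{ODE}), and (\ref{ends}) holds strictly. Up to a positive factor, $J$ equals
\[
\int_0^1\left(1-14u(1-u)\right)u(1-u)\,e^{-u}du\le\frac16-\frac{14}{30e}<0 ,
\]
so this kink is unstable.

We now turn to solitons, which are allowed to cross the singular lines.

\vsp

{\bf Statement 3.} {\it For arbitrary $f$, $g$, $\kappa$ and $\tau>0$, every nondegenerate smooth soliton-like solution of (\ref{GBE}) is spectrally unstable.}

{\it Proof.} By Statement 1 we may assume (\ref{ends}). If $\mu(U_+)<0$, then $s>g(U_+)$, and both roots of $\mu\rho^2+(s-g)\rho+\dot f=0$ at $U_+$ have positive real parts. No nonconstant trajectory could then reach $U_+$ as $z\to+\infty$. So $\mu(U_+)>0$. If there are no sonic points, Statement 2 applies.

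Otherwise $U$ takes a value $u_*\ne U_+$ with $\mu(u_*)=0$. All crossings of this level are transversal, and $U$ returns to its initial state. Hence there are two crossings whose slopes satisfy $\dot\kappa(u_*)W_1<0<\dot\kappa(u_*)W_2$. By (\ref{ODE}), both slopes solve $\dot\kappa W^2+(s-g)W+f=0$ at $u_*$. Therefore $s-g=-\dot\kappa\,(W_1+W_2)$ there. At the point $z_1$ where the slope is $W_1$, this gives
\be\label{lstar}
\lambda_*:=-\frac{\frac32\mu'+s-g}{2\tau s}=\frac{\dot\kappa\,(2W_2-W_1)}{4\tau s}>0 .
\ee
With $y=z-z_1$ we have
\[
L(\lambda_*)v=\mu'(z_1)\left(yv''+\tfrac12v'\right)+O(y^2)v''+O(y)v'+O(1)v .
\]
Take a nonzero $\chi\in C_0^\infty(-2,-1)$. Put $v_n=y^{1/2}\chi(n^{-1}\ln y)$ for $y>0$, and $v_n=0$ otherwise. Then $\|v_n'\|_{L^2}^2\sim n\|\chi\|_{L^2}^2/4$. On the support of $v_n$,
\[
yv_n''+\tfrac12v_n'=y^{1/2}(y^{1/2}v_n')'=O(n^{-1}y^{-1/2}),
\]
and the other terms are $O(y^{1/2})$. Thus $\|L(\lambda_*)v_n\|^2_{L^2}=O(1/n)$. $\Box$

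\vsp

The last case is an instability caused by converging characteristics. This mechanism was analyzed for first-order scalar laws in \cite{DR}.

\vsp

{\bf Remark.} The same argument applies to a continuous wave, such as a compacton, with a corner at its leading edge. Let $U=U_+$ for $z\ge0$, with $\mu(U_+)=0$ and $\tau g^2(U_+)<\kappa(U_+)$. Let $U$ be smooth up to $z=0$ from the left, with $U'(0-)\ne0$. Then (\ref{ODE}) gives $\mu'(0-)=g-s$, so $\lambda_*=(s-g)/(4\tau s)>0$. The functions $v_n$ are now placed to the left of the corner.

\section{Nonlinear stability of shock solitary waves}

Fix a wave as in Definition 3. Put
\[
\p_\pm=\p_t\pm c(u)\p_x,\qquad q=\p_+u,\qquad p=-\p_-u,
\]
\[
\alpha=\frac{c+g}{2\tau c},\qquad \beta=\frac{c-g}{2\tau c},\qquad \gamma=\frac{\dot c}{2c}.
\]
Since $u_{tt}-(c^2u_x)_x=q_t-(cq)_x=-p_t-(cp)_x$, equation (\ref{GBE}) gives
\be\label{sys}
\begin{array}{l}
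\p_+u=q,\\
\p_-q=\gamma q(q+p)-\alpha q+\beta p+f/\tau,\\
\p_+p=-\gamma p(q+p)+\alpha q-\beta p-f/\tau .
\end{array}
\ee

We compare $q$ and $p$ with their values on the wave at the same level $u$, rather than at the same point $x$:
\[
a=q-Q(u),\quad b=p-P(u),\qquad Q=(c-s)W,\quad P=(c+s)W .
\]
Equivalently,
\be\label{rec}
u_x=W(u)+\frac{a+b}{2c},\qquad u_t=-sW(u)+\frac{a-b}2 .
\ee
The functions $a,b$ vanish on every translate of the wave, on both sides of the shock. This removes the neutral translational mode. In the equations for $a$ and $b$, the terms containing neither of them cancel by (\ref{W}). What remains is the exact system
\be\label{ab}
\begin{array}{l}
\p_-a=m_{11}a+m_{12}b+\gamma a(a+b),\\
\p_+b=m_{21}a+m_{22}b-\gamma b(a+b),
\end{array}
\ee
whose coefficients are continuous functions of $u$:
\be\label{m}
\begin{array}{ll}
m_{11}=\gamma(2Q+P)-\alpha,\quad & m_{12}=\gamma Q+\beta+\dot Q,\\
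m_{21}=-\gamma P+\alpha-\dot P, & m_{22}=-\gamma(Q+2P)-\beta .
\end{array}
\ee

Let us now transform the jump conditions. Differentiating $\tau(\sigma[u])^2=[K][u]$ gives
\[
\frac d{dt}(\sigma[u])=\left[\frac{c^2+\sigma^2}{2\sigma}\,(u_t+\sigma u_x)\right].
\]
Hence the second relation in (\ref{RH}) is equivalent to
\be\label{BC}
\left[\frac{(c+\sigma)^3q-(c-\sigma)^3p}{4c\sigma}\right]=\frac{[G]-\sigma[u]}{\tau}.
\ee
Put $\nu=u_--u_1$ and $\varrho=|u_+|+|q_+|+|p_+|$. In terms of the left traces,
\be\label{nu}
\frac{d\nu}{dt}=\frac{(c+\sigma)q-(c-\sigma)p}{2c}
=(\sigma-s)W+\frac{(c+\sigma)a-(c-\sigma)b}{2c}.
\ee
Near the wave, $\sigma=\sigma_0(u_-)+O(\varrho)$, where $\sigma_0(u)=\sqrt{K(u)/(\tau u)}$. Eliminating $q$ from (\ref{nu}) by (\ref{BC}), we find
\[
\frac{d\nu}{dt}=\frac{2\sigma_0}{(c+\sigma_0)^2}\left(\Phi(u_-)-(c-\sigma_0)\,b\right)+O(\varrho),
\]
\[
\Phi(u)=\frac{G-su-\mu W}{\tau}+(\sigma_0-s)\left(P-\frac u\tau\right).
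\]
Define the following constants, with all functions evaluated at $u_1$:
\[
\sigma_1=\dot\sigma_0=\frac{c^2-s^2}{2su_1},\qquad
h=-\frac{f}{\tau W}+\sigma_1\left(\frac{u_1}\tau-P\right),\qquad r=\frac{c-s}{c+s},
\]
\[
k_0=\frac{2s}{(c+s)^2},\qquad k_1=\frac{2c\,(k_0h+\sigma_1W)}{c+s}.
\]
By (\ref{RH0}) and (\ref{W}), $\Phi(u_1)=0$ and $\dot\Phi(u_1)=-h$. We expand about $u_1$, solve (\ref{nu}) for $a$, and use $2ck_0=1-r^2$. This gives, on the left side of the shock,
\be\label{lin}
\frac{d\nu}{dt}=-k_0h\,\nu-k_0\,(c(u_1)-s)\,b+R_1,\qquad a=r^3b-k_1\nu+R_2,
\ee
where $R_j=o(|\nu|+|b|)+O(\varrho)$.

\vsp

{\bf Statement 4.} {\it A shock solitary wave is nonlinearly stable if the following conditions hold.

(i) At $u=0$ we have $m_{11}<0$, $m_{22}<0$ and $|m_{12}m_{21}|<m_{11}m_{22}$.

(ii) There are positive functions $A,B\in C^1[u_*,u_1]$ such that
\be\label{weights}
P\dot A+m_{11}A+|m_{12}|B<0,\qquad -Q\dot B+|m_{21}|A+m_{22}B<0 .
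\ee

(iii) At $u=u_1$ we have $h>0$ and $A>\Gamma B$, where $\Gamma=r\,(1+2c\sigma_1W/h)$.}

\vsp

The proof uses weighted maximum norms along characteristics. This is a standard device for hyperbolic boundary problems; see \cite{Hayat}, where the weights satisfy similar differential inequalities. Here the weights depend on $u$, and the sonic point needs no separate treatment.

\vsp

{\it Proof.} {\it Step 1: extension of the weights.} By (i) and $P(0)=Q(0)=0$, some positive constants $A_0,B_0$ satisfy (\ref{weights}) at $u=0$. Extend $A,B$ to positive $C^1$ functions equal to $A_0,B_0$ near zero. For small $\delta$, (\ref{weights}) holds on $[-\delta,\delta]$ and on $[u_*-\delta,u_1+\delta]$.

Choose a nonnegative $\chi\in C_0^\infty(0,u_*)$ equal to one on $[\delta,u_*-\delta]$. Multiply both weights by $\exp(-\ell\int_0^u\chi)$. Apart from this common factor, the left sides of (\ref{weights}) acquire the terms $-\ell\chi PA$ and $\ell\chi QB$. Since $Q<0<P$ on $(0,u_*)$, for large $\ell$ the inequalities hold on all of $I=[-\delta,u_1+\delta]$.

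Put $N_0=(c(u_1)-s)B(u_1)/h$. Then $r^3B(u_1)+k_1N_0=\Gamma B(u_1)$. By (iii) we can fix $N$ slightly larger than $N_0$, and then $\theta<1$ close to one, so that
\be\label{gain}
N_0<\theta N,\qquad r^3B(u_1)+k_1N<\theta A(u_1).
\ee
Increasing $\theta$ if necessary and taking $\eta>0$ small, we also have on $I$
\be\label{margin}
\frac{P\dot A}A+m_{11}+\frac{|m_{12}|B}{\theta A}\le-2\eta,\qquad
-\frac{Q\dot B}B+m_{22}+\frac{|m_{21}|A}{\theta B}\le-2\eta .
\ee
We further require $\eta<s\dot W(0)/2$ and $k_0hN_0<\theta N(k_0h-\eta)$.

{\it Step 2: local solutions.} As long as $E$ is small, $0<c(u_+)<\sigma<c(u_-)$. The only characteristics leaving the shock are then those of $\p_-$ on its left side. All others, traced backwards, reach $t=0$.

We use the classical local theory of \cite{LY}. It states that a first-order quasilinear hyperbolic system in one space dimension, with bounded compatible $C^1$ data, has a unique local $C^1$ solution in the presence of a non-characteristic free boundary. The hypotheses are that the velocity of the boundary is a given function of the traces, and that the boundary conditions express the components leaving it through the other ones. The solution continues as long as its $C^1$ norm is bounded and these hypotheses hold uniformly.

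This applies to (\ref{sys}): ahead of the shock we have a Cauchy problem, and behind it (\ref{BC}) determines $q_-$. The defect $d=2cu_x-p-q$ obeys $d_t+(cd)_x=\gamma(q-p)d$ and vanishes initially. So $d\equiv0$, and $u$ solves (\ref{GBE}), (\ref{RH}).

The characteristic velocities depend on $u$ only. While $E$ is small, $p_x$ and $q_x$ therefore satisfy a linear system with bounded coefficients and sources. Differentiating (\ref{BC}) gives a linear boundary condition for $(q_x)_-$, also with bounded coefficients. By Gronwall's inequality along characteristics, $p_x$ and $q_x$ stay bounded on bounded time intervals. Thus the solution continues, with $E$ continuous, as long as $E$ stays small.

{\it Step 3: estimates along characteristics.} Suppose that $E\le\eps_1$ on $[0,T]$, with $\eps_1$ small and fixed, and put $\eps=E(0)$. Below, $C$ is independent of $T$ and $\eps$. We have $u\in I$ and $|a|+|b|\le CE$. Set
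\[
X=e^{\eta t}a/A(u),\qquad Y=e^{\eta t}b/B(u),\qquad Z=e^{\eta t}\nu/N .
\]
From (\ref{ab}), $\p_-u=-P-b$ and $\p_+u=Q+a$ we get
\[
\begin{array}{l}
\p_-X=\left(\eta+P\dot A/A+m_{11}+O(\eps_1)\right)X+m_{12}(B/A)\,Y,\\[1mm]
\p_+Y=\left(\eta-Q\dot B/B+m_{22}+O(\eps_1)\right)Y+m_{21}(A/B)\,X .
\end{array}
\]
By (\ref{margin}), $|X|$ decreases along its characteristic wherever $|X|>\theta|Y|$. So it never exceeds the larger of its starting value and $\theta\sup|Y|$. The same holds with $X$ and $Y$ interchanged.

Let $M_+$ be the supremum of $\max(|X|,|Y|)$ ahead of the shock for $t\le T$. All characteristics there start at $t=0$. Hence $M_+\le\max(C\eps,\theta M_+)$, that is, $M_+\le C\eps$. The lines $x=\mathrm{const}$, traced backwards, remain ahead of the shock. Integrating the second equation in (\ref{rec}) along them, and using $\eta<s\dot W(0)/2$, we obtain
\be\label{ahead}
|u|+|u_x|+|u_t|\le C\eps e^{-\eta t}\quad\mbox{for } x>\xi(t).
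\ee
In particular, $\varrho\le C\eps e^{-\eta t}$.

Let $M$ be the supremum of $\max(|X|,|Y|,|Z|)$ behind the shock for $t\le T$. The first equation in (\ref{lin}) gives
\[
\left|\frac{dZ}{dt}+(k_0h-\eta)Z\right|\le\left(k_0h\,\frac{N_0}N+o(1)\right)M+C\eps ,
\]
where $o(1)\to0$ as $\eps_1\to0$. By the choice of $\eta$, it follows that $|Z|\le\theta M+C\eps$. The second equation in (\ref{lin}), with (\ref{gain}), gives $|X|\le\theta M+C\eps$ on the shock. Following the characteristics, we get the same bound for $|X|$ and $|Y|$ everywhere behind it. Thus $M\le\theta M+C\eps$, and $M\le C\eps$.

{\it Step 4: conclusion.} For fixed $t$ and $z=x-\xi(t)<0$, put $v=u-U$. By (\ref{rec}),
\[
v'=j(z)\,v+O(\eps e^{-\eta t}),\qquad v(0-)=\nu=O(\eps e^{-\eta t}),
\]
where $j$ is a difference quotient of $W$. It is bounded, and $j\ge\dot W(0)/2$ outside a fixed bounded interval. Integrating from $z=0$ to the left gives $|v|\le C\eps e^{-\eta t}$.

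Together with (\ref{rec}) and (\ref{ahead}), this proves $E(t)\le C\eps e^{-\eta t}$ on $[0,T]$. If $C\eps<\eps_1/2$, then by Step 2 and continuity the solution is global and the estimate holds for all $t$. Finally, $|\sigma-s|\le CE(t)$, which gives the convergence of $\xi(t)-st$. $\Box$

\section{An exact stable solitary wave}

{\bf Statement 5.} {\it The solution (\ref{pulse}) of equation (\ref{Ex}) is nonlinearly stable.}

{\it Proof.} Here
\[
\tau=\tfrac18,\quad s=3,\quad W=u,\quad \mu=3u^2-1,\quad c=\sqrt{1+24u^2},\quad u_*=1/\sqrt3,\quad u_1=1 .
\]
Equation (\ref{W}) reads $u(9u^2-1)+(3-10u)u+f=0$. Relations (\ref{RH0}) read $9/8=9/8$ and $2=5-3$. So (\ref{pulse}) is a shock solitary wave.

Put $y=40u/c$. Then $\alpha=4+y$, $\beta=4-y$ and $u\dot c=c-1/c$. Formulas (\ref{m}) become
\[
\begin{array}{ll}
m_{11}=\tfrac32(1-c^{-2})(c-1)-4-y,\quad & m_{12}=m_{11}+5+c,\\[1mm]
m_{22}=-\tfrac32(1-c^{-2})(c+1)-4+y,\quad & m_{21}=m_{22}+5-c .
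\end{array}
\]
At $u=0$ we have $m_{11}=m_{22}=-4$ and $m_{21}=0$, so (i) holds.

For (ii) we take
\[
A=11,\qquad B=2c .
\]
On $[u_*,1]$ we have $3\le c\le5$ and $7.69<y\le8$. The first term of $m_{11}$ increases from $8/3$ to $5.76$. Hence $-10<m_{11}<-5.9$ and $|m_{12}|<4.1$. This proves the first inequality in (\ref{weights}).

For the second one, put
\[
n=-m_{22}=\frac32c+\frac{11}2-\frac{3(c+1)}{2c^2}-y,\qquad\mbox{so that}\quad \frac43\le n<\frac32c-2 .
\]
Since $Q\dot B=2(c-3)(c-1/c)\ge\frac{16}3(c-3)$, it suffices to show that
\[
11\,|5-c-n|<\tfrac{16}3(c-3)+2cn .
\]
If $n\le5-c$, the left side is at most $22/3$ and the right side is at least $8$. If $n>5-c$, the right side minus the left side is
\[
\tfrac{16}3(c-3)+11(5-c)-(11-2c)\,n>3c^2-\tfrac{157}6c+61 .
\]
The last polynomial is positive, because $(157/6)^2<732$. So (ii) holds.

At $u=1$ we have $c=5$, $P=8$, $f=-1$, $\sigma_1=8/3$, $h=8$ and $r=1/4$. Therefore $\Gamma=13/12<11/10=A/B$, which is (iii). $\Box$

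\vsp

The special values of the coefficients are needed only to make the profile explicit.

\vsp

{\bf Statement 6.} {\it Let $\tau=1/8$, and let $f,g,\kappa$ be smooth and sufficiently close in $C^3[-1,2]$ to the coefficients of (\ref{Ex}). Shift $u$ so that $f(0)=0$. Then (\ref{GBE}) has a nonlinearly stable shock solitary wave. Consequently, for every $\tau>0$ such waves exist for a nonempty open set of coefficients.}

{\it Proof.} The graphs of solutions of (\ref{W}) are invariant curves of
\[
\frac{du}{d\zeta}=\mu W,\qquad \frac{dW}{d\zeta}=-\dot\kappa W^2-(s-g)W-f .
\]
For (\ref{Ex}) with $s=3$, the point $(u_*,u_*)$ is a saddle with eigenvalues $2$ and $10/\sqrt3-7<0$. Its unstable manifold lies on $W=u$. Fix a small $\delta>0$. For nearby coefficients and velocities, this manifold is a graph $W(u;s)$ over $[\delta,3/2]$. The graph is $C^1$-close to $W=u$, continuous in the coefficients, and differentiable in $s$.

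To continue it to zero, put $\omega=W/U$. Then
\[
U'=U\omega,\qquad \omega'=-\omega^2-\frac{\dot\kappa U\omega^2+(s-g)\omega+f/U}{\mu}.
\]
In the unperturbed case, $\omega'=-(\omega-1)(\omega-2)$ on $U=0$, so $(0,1)$ is a hyperbolic source. It persists as a source $(0,\omega_0)$. For small $\delta$, our trajectory stays near it and tends to it as $z\to-\infty$. Since $\dot W=\omega+\omega'/\omega$, the function $W$ is $C^1$ up to $u=0$ and remains $C^1$-close to $u$. Any nearby trajectory with $U<0$ extends it to the left of zero.

It remains to choose $s$. The first relation in (\ref{RH0}) determines $u_1(s)$ near $1$. The second is $\Psi(s)=0$, where $\Psi(s)$ is the value of $\mu W+su-G$ at $u_1(s)$. For (\ref{Ex}) at $s=3$ we have $du_1/ds=3/8$. With $w=\p_sW$ this gives
\[
\frac{d\Psi}{ds}=\mu w-2\tau sW+u_1-\frac fW\,\frac{du_1}{ds}=2w(1)+\frac58 .
\]
Differentiating (\ref{W}) with respect to $s$, we get
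\[
(3u^2-1)\,\dot w+\left(15u-10+2/u\right)w=-\tfrac14 .
\]
On $[u_*,1]$ the coefficient of $w$ is at least $7\sqrt3-10>2$. Hence $w(u_*)>-1/8$, and $\dot w>0$ at any later point where $w=-1/8$. It follows that $w(1)>-1/8$ and $d\Psi/ds>0$.

Thus $\Psi$ changes sign at $s=3$, and for nearby coefficients it has a zero close to $3$. This yields a shock solitary wave. Conditions (i)--(iii) are strict inequalities, continuous in $W$, $\dot W$ and the coefficients. They persist with the same functions $A$ and $B$.

Finally, multiplying $t$ and $x$ by $8\tau$ transforms the coefficients $(\tfrac18,g,\kappa,f)$ into $(\tau,g,8\tau\kappa,f/(8\tau))$. This proves the last assertion. $\Box$

\section{Discussion}

For smooth nondegenerate solitary waves, the instability proved in \cite{VM} for constant $g$ and $\kappa$ holds for all coefficients. In two other respects the hyperbolic equation differs from the parabolic one. A monotonic kink between stable states can be unstable, and a solitary wave with a shock can be stable.

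The stable waves are different from the sharp fronts of \cite{VM10,VM}, which correspond to trajectories ending at a stationary point on the singular line. They resemble a single roll wave \cite{JNRYZ}: a shock followed by a sonic point. They also require strong convection. By (\ref{RH0}), the mean of $g$ over $[0,u_1]$ exceeds $s$, while $s$ is the root mean square of $c$. Hence $g>c$ somewhere on the profile.

Some questions remain open. The results of section 4 are spectral, and they do not decide the case of a monotonic kink with $J\ge0$ and $D$ of variable sign. The conditions of Statement 4 are only shown to be sufficient. We have not treated perturbations that introduce further discontinuities.

\end{document}
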